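\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\newterm}{\textsf}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CR}{\mathbb C^*_R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sG}{\mathscr G}
\newcommand{\wl}{\omega^{\mathrm{log}}}
\newcommand{\Mbar}{\overline{\mathcal M}_{g,r}}
\newcommand{\ev}{\mathrm{ev}}
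\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A residue formula for the fundamental factorization]
{A Residue Formula for the\\ Fundamental Factorization of a GLSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ciocan-Fontanine, Favero, Gu\'er\'e, Kim and Shoemaker on convex hybrid models: a fundamental factorization exists, its invariants do not depend on choices, and they specialize to the cosection localized invariants and to those of Polishchuk--Vaintrob. The factorization is given by a closed formula. Its cosection is the divided difference of the residue of the superpotential along an auxiliary divisor on the curve.
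\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background}
A \newterm{gauged linear sigma model} (GLSM) is a GIT quotient of a vector space $V$ carrying a function $w$. Fan, Jarvis and Ruan \cite{FJR} attached to it moduli spaces of curves $C$ with a section of a bundle $\cV$ with fiber $V$. These spaces interpolate between Gromov--Witten theory and FJRW theory. They are rarely proper, so any count must be localized to the critical locus of $w$.

For a finite gauge group, Polishchuk and Vaintrob \cite{PV} achieved this with a Koszul matrix factorization $\{-\alpha,\beta\}$. Ciocan-Fontanine, Favero, Gu\'er\'e, Kim and Shoemaker \cite{CFGKS} extended the method to convex hybrid models and identified the resulting invariants in the geometric and affine phases. Their result is Theorem~\ref{t:main} below.

The hard part is the cosection $\alpha$. In \cite{PV,CFGKS}, and in Polishchuk's coordinate-free version \cite{Pol}, it first appears as a morphism in a derived category. It is then lifted to a cochain map by altering a resolution of $\RR\pi_*\cV$ until certain Ext groups vanish. Favero and Kim \cite{FK} lift it instead to a Thom--Sullivan--Godement resolution, which gives a factorization of infinite rank. They treat more general GLSMs and prove the axioms of a cohomological field theory; we do neither. For approaches that produce cycles rather than factorizations, see \cite{KL2,KP}.

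\subsection{Construction}
We write $\alpha$ down. Take a sufficiently ample divisor $D$ on $C$ containing the markings $p_i$, and a larger divisor $D'$. The superpotential turns sections of $\cV$ into differentials, so the vector space
\[
B=H^0\big(\cV(D)/\cV(-D')\big)\quad\text{carries the polynomial}\quad F(b)=\Res w(b).
\]
Two spaces map to $B$: the meromorphic sections $a\in H^0(\cV(D))$, and the regular jets $u\in H^0(\cV/\cV(-D'))$. A global section of $\cV$ is a pair $(a,u)$ with $a=u$ in $B$. The residue theorem gives $F(a)=0$, while $F(u)=\sum_i w(u(p_i))$. Put
\begin{equation}\label{e:intro}
\beta=u-a,\qquad \alpha=\int_0^1 dF_{a+t(u-a)}\,dt .
\end{equation}
Then $\alpha(\beta)=\sum_i w(u(p_i))$ by the fundamental theorem of calculus. Where $\beta=0$ we have $\alpha=dF$, and Serre duality identifies the support.

For quadratic $w$, the space $B$ with its two isotropic subspaces is Mumford's device for theta characteristics \cite{Mum}. Divided differences are the usual way to factorize $F(y)-F(x)$; see e.g.\ \cite{Dyc}. Our observation is that the two together give the fundamental factorization. Formula \eqref{e:intro} replaces the existence and support arguments of \cite[\S3]{CFGKS}. It is also strictly functorial, so different choices are related by explicit maps.

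\subsection{Comparisons}
In a geometric phase we restrict the factorization to the preimages of two subvarieties of the target and apply Riemann--Roch. This avoids the Kn\"orrer equivalence over the moduli space used in \cite[\S6.1]{CFGKS}. The derived morphisms of \cite{PV,CFGKS} enter only at the end, where we check that \eqref{e:intro} represents them.

No result of \cite{CFGKS} is assumed. We do take from that paper the definition of the invariants, the use of finite covers in \S\ref{ss:HH}, and the ideas behind \S\ref{s:embedding} and \S\ref{ss:affine}.

\subsection{Structure of the paper}
The theorem is stated in \S\ref{s:overview}, and \S\ref{s:fact} contains two general lemmas. The residue construction is in \S\ref{s:res}. In \S\ref{s:embedding} we find a quasi-projective base for it; convexity is used only there. The invariants are defined in \S\ref{s:theory} and compared with earlier ones in \S\ref{s:comp}.

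\subsection{Conventions and notations}
The ground field is $\CC$. A stack is \newterm{quasi-projective} if it is separated, Deligne--Mumford and of finite type, with quasi-projective coarse space. A smooth such stack is a quotient stack with the resolution property \cite[Theorem 4.4, Proposition 5.1]{Kre}. Pullbacks of bundles keep their names. Bundles, maps and factorizations are equivariant for the group $\CR$ below, and twists by its character $\chi$ are suppressed.

\section{Overview of the construction}\label{s:overview}

\subsection{Input data}
A \newterm{hybrid model} consists of the following.
\begin{itemize}
\item A representation $V=V_1\oplus V_2$ of a reductive group $G\subseteq GL(V)$, with a commuting action of $\CR$ that is trivial on $V_1$ and has positive weights on $V_2$.
\item A $G$-invariant polynomial $w$ of weight $\mathbf d>0$. We require $G\cap\CR=\mu_{\mathbf d}$, so that $\Gamma=G\cdot\CR$ has the character $\chi(g\lambda)=\lambda^{\mathbf d}$ with kernel $G$. (If $V_2=0$, read $\Gamma=G\times\CR$ and $\mathbf d=1$.)
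\item A character $\theta$ of $G$ with $V_1^{ss}=V_1^s$ and $V^{ss}=V_1^{ss}\times V_2$.
\end{itemize}
Put $\cX=[V_1^{ss}/G]$, $\cT=[V^{ss}/G]$ and $\cZ=Z(dw)\subseteq\cT$. We require that $V_1$ have no nonconstant invariants and that $\cZ$ be proper. Let $\nu$ be a character of $G_1=\Gamma/\CR$ that induces a positive multiple of $\theta$.

The model is \newterm{convex} if, for each representable map from a genus zero orbicurve to $[V_1^{ss}/G_1]$, the induced bundle with fiber $V_1$ has $H^1=0$.

\subsection{Landau--Ginzburg maps}\label{ss:LG}
Fix $g,r$ with $2g-2+r>0$, and a degree $d$. Let $\fB$ be the smooth Artin stack parametrizing:
\begin{itemize}
\item a prestable orbicurve of genus $g$ with $r$ marking gerbes $\sG_i$, each with a section;
\item a $\Gamma$-bundle $P$ of degree $d$ with representable classifying map, and an isomorphism $\cL_\chi\cong\wl$.
\end{itemize}
Here $\cL_\eta$ is the line bundle associated with a character $\eta$, and we require $\wl\otimes\cL_\nu^M$ to be ample for $M\gg0$. Let $\pi\colon\cC\to\fB$ be the universal curve and $\st\colon\fB\to\Mbar$ the stabilization. Write $\sG=\sum\sG_i$, so that $\wl=\omega(\sG)$, and $\cV=P\times_\Gamma V=\cV_1\oplus\cV_2$.

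The stack $LG(\cT)\subseteq\tot\pi_*\cV$ consists of the everywhere semistable sections $\sigma$ of $\cV$. Define $LG(\cX)$ in the same way from $\cV_1$. The superpotential induces a polynomial map $w\colon\cV\to\wl$, and $LG(\cZ)\subseteq LG(\cT)$ is the locus $dw(\sigma)=0$. These are separated Deligne--Mumford stacks of finite type, and $LG(\cZ)$ is proper \cite[Theorems 5.3.1 and 5.4.1]{FJR}.

The residue trivializes $\wl|_{\sG_i}$ and so reduces $P|_{\sG_i}$ to $G$. Using the section of $\sG_i$, we get a $G$-bundle on $\fB$ with an automorphism of finite order, whose conjugacy class $(g_i)$ is locally constant. \emph{We fix these classes and restrict every stack to the corresponding open and closed part.} The $G$-bundle then reduces to a bundle $P_i$ for the centralizer $C_G(g_i)$, and
\[
Q:=\pi_*(\cV|_\sG)=\bigoplus_i P_i\times_{C_G(g_i)}V^{g_i}.
\]
This gives $\ev=(\ev_i)\colon\tot Q\to\prod_i[V^{g_i}/C_G(g_i)]$, which is smooth, as one sees by trivializing the $P_i$. Put $W=\sum_i\ev_i^*w$, and let $Q^\circ\subseteq\tot Q$ be the preimage of $(I\cT)^r$. Each $\ev_i$ induces a map
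\[
[Q^\circ/\CR]\to\cT_i:=[(V^{ss})^{g_i}/C_\Gamma(g_i)].
\]
The \newterm{state space} at the $i$th marking is $\cH_i=\HH_*(\D(\cT_i,w))$, the Hochschild homology of the derived category of factorizations. In \cite{CFGKS} the invariants are restricted to a subspace; we work with all of $\cH_i$.

\subsection{The plan}
We prove the following. Its parts correspond to \S1.5 with \S5.1, to \S5.5, to \S6.1, and to \S\S6.2--6.3 of \cite{CFGKS}.

\begin{theorem}\label{t:main}
Consider a convex hybrid model.
\begin{enumerate}
\item[(A)] There are a smooth quasi-projective stack $\square$ over $\fB$ with a $\CR$-action, a smooth equivariant map $\ev\colon\square\to(I\cT)^r$, and a vector bundle $E$ with a section $\beta$ and a cosection $\alpha$, such that
\begin{gather*}
\dim\square-\rk E=\dim\fB+\rk\RR\pi_*\cV,\qquad \alpha(\beta)=\textstyle\sum_i\ev_i^*w,\\
Z(\beta)=LG(\cT),\qquad Z(\alpha,\beta)=LG(\cZ).
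\end{gather*}
The last two identifications respect the maps to $\fB$ and $(I\cT)^r$.
\item[(B)] The invariants $\Lambda_{g,r,d}\colon\bigotimes_i\cH_i\to H^*(\Mbar)$ defined by $\{-\alpha,\beta\}$ are independent of all choices. They can also be computed from any admissible resolution by the two-step procedure of \cite{CFGKS}.
\item[(C)] In a geometric phase with $\cX$ a variety, they are the invariants of the cosection localized virtual class (Theorem~\ref{t:GW}).
\item[(D)] In an abelian affine phase, they are the reduced Polishchuk--Vaintrob invariants up to an explicit constant (Theorems~\ref{t:PV} and~\ref{t:affine}).
\end{enumerate}
\end{theorem}

\section{Factorizations}\label{s:fact}

\subsection{Koszul factorizations}
Let $(L,\partial)$ be a bounded complex of quasi-coherent sheaves with an operator $h$ of degree $-1$ such that $h^2=0$ and $\partial h+h\partial$ is a function $v$. Then $\partial+h$ makes $L$ a factorization of $v$. The \newterm{Koszul factorization} $\{\alpha,\beta\}$ of $\alpha(\beta)$ is the case where $L=\bigwedge E^\vee$, $\partial$ is contraction with $\beta$, and $h=\alpha\wedge$. It is locally contractible off $Z(\alpha,\beta)$: wedge with a covector equal to $1$ on $\beta$, or contract with a vector on which $\alpha$ is $1$. We view a factorization of $0$ as an unbounded complex, $2$-periodic up to a twist by $\chi$.

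The next lemma is standard; compare \cite[Proposition 4.3.1]{PV} and \cite[\S1]{Pol}.

\begin{lemma}\label{l:fold}
Let $L\to L'$ be a quasi-isomorphism of such complexes that commutes with $h$. For every locally free factorization $\cF$ of $-v$, the map $L\otimes\cF\to L'\otimes\cF$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Passing to the cone, we assume $(L,\partial)$ acyclic and show that $L\otimes\cF$ is acyclic. The canonical truncations $\tau_{\le k}L$ are stable under $h$, since $h$ lowers degree. They form a finite filtration with quotients $[L^{k-1}/\ker\partial\xrightarrow{\sim}\ker\partial|_{L^k}]$. Each quotient is contracted by $\partial^{-1}$, and stays contractible after tensoring with $\cF$.
\end{proof}

Let $U$ be a smooth quasi-projective stack over $\fB$, with trivial $\CR$-action.

\begin{definition}
A \newterm{chart} over $U$ consists of a torsor $\mathbf A$ under a vector bundle $A$ on $U$, a vector bundle $E$ on $U$, affine-linear maps $\mathbf A\to Q$ and $\beta\colon\mathbf A\to E$, and a cosection $\alpha$ of $E$ over $\mathbf A$ with $\alpha(\beta)=W$. A \newterm{quasi-isomorphism} of charts is an affine-linear map $\mathbf A\to\mathbf A'$ over $Q$ and a linear map $E\to E'$, compatible with $\alpha$ and $\beta$, such that the map of linear parts $[A\to E]\to[A'\to E']$ is a quasi-isomorphism.
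\end{definition}

Given a chart, let $\square\subseteq\mathbf A$ be the preimage of $Q^\circ$, let $p\colon\square\to U$ be the projection, and put $K=\{-\alpha,\beta\}$. For locally free factorizations $\cF_i$ of $w$ on $\cT_i$, set
\[
\Phi(\cF_1,\dots,\cF_r)=\text{the part of weights $0,\dots,\mathbf d-1$ of }\ \RR p_*\Big(K\otimes\bigotimes_i\ev_i^*\cF_i\Big).
\]
Taking these weights is the functor $\D([U/\CR],0)\simeq\D([U/\mu_{\mathbf d}])\to\D(U)$ used in \cite{CFGKS}.

Suppose $Z(\alpha,\beta)\cap\square$ is proper. Then the cohomology sheaves of $K\otimes\bigotimes\ev_i^*\cF_i$ have coherent higher direct images, each with finitely many weights. Hence $\Phi$ lands in the category $\D_c(U)$ of bounded coherent complexes with proper support. Locally free factorizations generate $\D(\cT_i,w)$, so we obtain
\[
\Phi_*\colon\textstyle\bigotimes_i\cH_i\to\HH_*(\D_c(U)).
\]

\begin{corollary}\label{c:chart}
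A quasi-isomorphism of charts induces a natural quasi-isomorphism of the functors $\Phi$.
\end{corollary}

\begin{proof}
Let $\varphi\colon\mathbf A\to\mathbf A'$ be the map. Pullback gives a map $K'\to\varphi_*K$ of Koszul complexes that commutes with $h$. Push it to $U$ and filter by polynomial degree, giving $E^\vee$ degree one. The associated graded map is $\Sym[A'\to E']^\vee\to\Sym[A\to E]^\vee$, a quasi-isomorphism. Now restrict to the preimages of $Q^\circ$ and apply Lemma~\ref{l:fold}, noting that $\varphi$ is affine.
\end{proof}

\subsection{Hochschild homology}\label{ss:HH}
For a smooth projective variety $Y$, let $I\colon\HH_*(Y)\to H^*(Y,\CC)$ be the Hochschild--Kostant--Rosenberg isomorphism followed by the Hodge decomposition, normalized so that Chern characters correspond. For a Fourier--Mukai functor $\Phi_\cK\colon\D(X)\to\D(Y)$ between such varieties, Ramadoss \cite[Theorems 2 and 6]{Ram} proves
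\begin{equation}\label{e:ram}
I\,(\Phi_\cK)_*\,I^{-1}(\gamma)=\mathrm{pr}_{Y*}\big(\gamma\cdot\td(T_X)\cdot\ch\cK\big).
\end{equation}
In particular, $I$ commutes with pullback, turns a tensor product into multiplication by $\ch$, and commutes with pushforward up to the relative Todd class.

A \newterm{cover} of $U$ is a dense open subset $j\colon Y^\circ\hookrightarrow Y$ of a smooth projective scheme, with a proper surjection $q\colon Y^\circ\to U$. We require $q$ to have constant degree, each component of $Y^\circ$ to be generically finite onto a component of $U$, and the map from $Y^\circ$ to the coarse space of $\Mbar$ to extend to $Y$.

By \cite[Theorem 1]{KV} and resolution of singularities, there are covers with $q$ finite and flat. The scheme $Y^\circ$ of \cite{KV} is cut out of a product of projective bundles over $U$ by general members of base point free linear systems. By Bertini's theorem, we may therefore also make the preimage of a given smooth closed substack smooth.

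For $\xi\in\HH_*(\D_c(U))$ and $c\in A^*(U)_\QQ$, extend $q^*c$ to a class $\bar c$ on $Y$ and put
\[
\int_Uc\cdot\xi:=\frac1{\deg q}\,\st_*\big(\bar c\cdot I(j_*q^*\xi)\cap[Y]\big)\ \in H_*(\Mbar)\cong H^*(\Mbar).
\]

\begin{lemma}\label{l:RR}
This class does not depend on $\bar c$ or on the cover, and it is unchanged if $U$ is shrunk around the support of $\xi$. If $p\colon U'\to U$ is a vector bundle, or the inclusion of a smooth closed substack, then
\[
\int_Uc\cdot p_*\xi'=\int_{U'}c\cdot\td(T_{U'}-T_U)\cdot\xi'.
\]
\end{lemma}

\begin{proof}
Two choices of $\bar c$ differ by a cycle on $Y\setminus Y^\circ$. Such a cycle is a rational combination of Chern characters of sheaves supported there, and tensoring with these sheaves kills $j_*\D_c(Y^\circ)$. To compare covers, we may take $U$ and the covers connected. Any two are then dominated by a third, and $I$ commutes with pullback. Shrinking $U$ only shrinks $Y^\circ$.

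For the formula, take $q$ finite and flat with $Y^\circ\times_UU'$ smooth, and choose a smooth projective compactification $Y'\to Y$ of the latter. Apply flat base change and \eqref{e:ram} to $Y'\to Y$.
\end{proof}

\section{Residue resolutions of GLSMs}\label{s:res}

\subsection{Setup}
Let $U$ be as above and put $m=\max(1,\deg w)$, where $\deg$ is the polynomial degree.

\begin{definition}
A \newterm{polar pair} is a pair $(D,D')$ of relative effective Cartier divisors on $\cC_U$ such that $D$ is $\pi$-ample, $\sG\le D$, $mD\le D'$, and $\RR^1\pi_*\cV(D)=0$.
\end{definition}

The divisors may be nonreduced and may pass through the nodes.

\begin{lemma}\label{l:divisor}
Polar pairs exist.
\end{lemma}

\begin{proof}
A power of $\wl\otimes\cL_\nu^M$, twisted by an ample bundle from the coarse space of $U$, embeds the coarse space of $\cC_U$ in some $\PP^n$. Containing a given irreducible curve imposes at least $k+1$ linear conditions on forms of degree $k$. The components of the fibers of $\pi$ vary in a family of dimension $\dim U$. So for $k>\dim U$, a general hypersurface of degree $k$ contains none of them. Since the fibers are reduced, it pulls back to a $\pi$-ample relative effective Cartier divisor $D_0$. Take $D=lD_0+\sG$ with $l\gg0$, and $D'=mD$.
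\end{proof}

Fix a polar pair. Any vector bundle $\cF$ on $\cC_U$ has the resolution
\begin{equation}\label{e:cech}
0\to\cF\to\cF(D)\oplus\cF/\cF(-D')\xrightarrow{\ \delta\ }\cF(D)/\cF(-D')\to0,\qquad\delta(a,u)=u-a,
\end{equation}
whose terms are flat over $U$. If $\RR^1\pi_*\cF(D)=0$, the last two terms are $\pi$-acyclic. Their direct images then form a complex of vector bundles
\[
[A(\cF)\xrightarrow{\delta}B(\cF)]\cong\RR\pi_*\cF,
\]
which is functorial in $\cF$ and commutes with base change. Write $A=A(\cV)$ and $B=B(\cV)$. The map $(a,u)\mapsto u|_\sG$ is a surjection $A\to Q$ that extends the restriction of global sections.

\subsection{The residue potential}
Let $\Res$ denote the composition
\[
\pi_*\big(\wl(mD)/\omega\big)\to\RR^1\pi_*\omega\xrightarrow{\ \mathrm{tr}\ }\cO
\]
of the connecting map and the trace. By exactness it kills the image of $\pi_*\wl(mD)$. On $\pi_*(\wl/\omega)=\cO^r$ it is the sum.

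Let $b$ be a $T$-point of $B$. Lift it locally on $\cC_T$ to a section $\tilde b$ of $\cV(D)$, so that $w(\tilde b)\in\wl(mD)$. Changing the lift by a section of $\cV(-D')$ changes $w(\tilde b)$ by a section of
\[
\wl\big((m-1)D-D'\big)\subseteq\wl(-D)\subseteq\omega .
\]
Hence $w(b)$ is a well-defined global section of $\wl(mD)/\omega$.

\begin{definition}
The \newterm{residue potential} is the function $F(b)=\Res w(b)$ on $\tot B$. It is polynomial on fibers and has weight $\mathbf d$. Writing $dF$ for its differential along the fibers, define a cosection of $B$ over $\tot A$ by
\[
\alpha_{(a,u)}=\int_0^1dF_{a+t(u-a)}\,dt .
\]
\end{definition}

The integrand is a polynomial in $t$, so this formula is algebraic.

\begin{proposition}\label{p:res}
\begin{enumerate}
\item On $\tot A$ we have $\alpha(\delta)=W$.
\item At a $T$-point $\sigma\in H^0(\cC_T,\cV)$ of $Z(\delta)$, the cosection $\alpha$ is the composition
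\[
B_T\twoheadrightarrow\RR^1\pi_*\cV(-\sG)\xrightarrow{\ dw(\sigma)\ }\RR^1\pi_*\omega=\cO_T .
\]
It vanishes if and only if $dw(\sigma)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\alpha_{(a,u)}(u-a)=F(u)-F(a)$. Since $w(a)$ is a global section of $\wl(mD)$, we get $F(a)=0$. Since $w(u)$ is the section $w(u|_\sG)$ of $\wl/\omega$, we get $F(u)=W$.

(2) Here $a=u=\sigma$ in $B$, so $\alpha(b)=dF_\sigma(b)=\Res(dw(\sigma)\,b)$. The homomorphism $dw(\sigma)$ maps the pair $\cV(-\sG)\subseteq\cV(D)$ to the pair $\omega\subseteq\wl(mD)$. The stated composition follows from the naturality of connecting maps. Its first arrow is onto because $\RR^1\pi_*\cV(D)=0$. The last claim is Serre duality:
$\Hom(\RR^1\pi_*\cV(-\sG),\cO_T)=H^0(\cC_T,\cV^\vee\otimes\wl)$.
\end{proof}

\section{Construction of a quasi-projective embedding}\label{s:embedding}

\subsection{Ambient data}
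Lemma~\ref{l:divisor} needs a quasi-projective base, which $\fB$ usually is not.

\begin{definition}
An \newterm{ambient datum} $(\cA,\iota,U)$ consists of a $\pi$-acyclic vector bundle $\cA$ of weight zero on the universal curve over an open substack of $\fB$, a homomorphism $\iota\colon\cV_1\to\cA$, and a quasi-projective open substack $U\subseteq\tot\pi_*\cA$ whose preimage in $\tot\pi_*\cV_1$ is $LG(\cX)$. We write $x$ for the tautological section of $\pi_*\cA$ on $U$.
\end{definition}

\begin{proposition}\label{p:ambient}
A convex hybrid model has an ambient datum for which $LG(\cX)\to U$ is a closed immersion.
\end{proposition}

\subsection{Proof of Proposition~\ref{p:ambient}}
We condense the construction of \cite[\S4]{CFGKS}, which builds on \cite{CK,AJ}. Embed the coarse space of the universal curve of $\Mbar$ in $\PP^{N-1}$. Pulling back by stabilization gives a line bundle $\cN$ on $\cC$ with generating sections $s=(s_1,\dots,s_N)$. Put $\cA=\cV_1\otimes\cN^{\oplus N}$ and $\iota(v)=v\otimes s$.

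\emph{Acyclicity.} Let $C$ be the curve at a point of $LG(\cX)$, and let $C_0$ be the union of the components contracted by stabilization. The connected components of $C_0$ have genus zero, and $\cN|_{C_0}$ is trivial. Convexity, applied to the relative coarse space of $C_0\to[V_1^{ss}/G_1]$, gives $H^1(C_0,\cV_1\otimes\cN^k)=0$. The kernel of $\cV_1\to\cV_1|_{C_0}$ lives on the other components, where $\cN$ is ample. Hence $H^1(C,\cV_1\otimes\cN^k)=0$ for $k\gg0$.

This vanishing is an open condition, and it persists as $k$ grows because $\cN$ is globally generated. Since $LG(\cX)$ is quasi-compact, one $k$ serves for all its points. After a Veronese embedding, $\cA$ is therefore $\pi$-acyclic near the image of $LG(\cX)$ in $\fB$.

\emph{The stack $U$.} Let $V^\circ\subseteq V_1^N$ be the set of tuples with at least one stable entry. Let $U\subseteq\tot\pi_*\cA$ be a quasi-compact open neighborhood of $\iota(LG(\cX))$ on which $x$ takes all its values in $V^\circ$. A section $\sigma_1\otimes s$ takes values in $V^\circ$ exactly when $\sigma_1$ is everywhere stable. So the preimage of $U$ is $LG(\cX)$. It is closed in $U$ because $\iota$ is the inclusion of a subbundle.

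\emph{Quasi-projectivity.} Let $\CC^*$ scale both factors of $H=(\CC^N\setminus0)\times V^\circ$. Points of $V^\circ$ are $\theta$-stable \cite[Proposition 1.18]{MFK}. Hence $[H/(\CC^*\times G)]$, a bundle over $\PP^{N-1}$ with fiber $[V^\circ/G]$, is quasi-projective. Call its coarse space $X$. As $\CR$ acts trivially on $H$, the pair $(s,x)$ defines
\[
\cC_U\to[H/(\CC^*\times\Gamma)]\to X .
\]
On coarse curves this is a family of stable maps. Indeed, $\cL_\nu$ is positive on each component where $\wl$ is not, and a power of $\cL_\nu$ descends to $X$.

Thus $U$ maps to the closed substack $\mathcal M$ of the Kontsevich space of $X$ on which the induced map to $\PP^{N-1}$ is the one given by $s$. Only finitely many degrees occur, so we may take $\mathcal M$ quasi-projective \cite{FP}. By Zariski's main theorem for the coarse spaces, it suffices to show that $U\to\mathcal M$ is separated, quasi-finite and of Deligne--Mumford type.

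Let $T\to\mathcal M$ be an affine \'etale atlas, with curve $C\to T$. The bundle $\wl_C$ and the character $\chi$ define the fiber product
\[
\cY=C\times_{X\times B\CC^*}[H/(\CC^*\times\Gamma)].
\]
Locally on $C$ this is a base change of $[H/(\CC^*\times G)]\to X$. So $\cY$ is a proper Deligne--Mumford stack over $T$ with coarse space $C$. The log canonical bundle of an orbicurve is pulled back from its coarse curve. Therefore an orbicurve over $C$ with data $(P,\cL_\chi\cong\wl,x)$ inducing the given map to $X$ is the same as a balanced twisted stable map to $\cY$ lying over $\mathrm{id}_C$.

By \cite[Theorem 1.4.1]{AV}, the morphism from twisted stable maps to $\cY$ to stable maps to $C$ is proper, quasi-finite and of Deligne--Mumford type. The stack $U\times_{\mathcal M}T$ is open in the product of the marking gerbes over its fiber at $\mathrm{id}_C$. This gives the three properties. \qed

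\section{The GLSM theory for convex hybrid models}\label{s:theory}

\subsection{The fundamental factorization}
Fix an ambient datum, extend $\iota$ by zero on $\cV_2$, and fix a polar pair over $U$. On $c\in\tot A$ we wish to impose both $\delta c=0$ and $\iota c=x$. Define
\begin{equation}\label{e:E}
E=B\times_{B(\cA)}A(\cA),\qquad\beta(c)=(\delta c,\ \iota c-x).
\end{equation}
Since $\cA$ is $\pi$-acyclic, $A(\cA)\to B(\cA)$ is onto with kernel $\pi_*\cA$. So $E$ is a vector bundle, with an exact sequence
\begin{equation}\label{e:ext}
0\to\pi_*\cA\to E\to B\to0 .
\end{equation}
Regard $\alpha$ as a cosection of $E$ through $E\to B$. By Proposition~\ref{p:res}(1), we obtain a chart with $\mathbf A=\tot A$.

\begin{definition}
This is the \newterm{residue chart}. The \newterm{fundamental factorization} is $K=\{-\alpha,\beta\}$ on $\square=\tot A\times_{\tot Q}Q^\circ$.
\end{definition}

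\begin{proof}[Proof of Theorem~\ref{t:main}(A)]
The stack $\square$ is open in a vector bundle over $U$, so it is smooth and quasi-projective. The map $\ev$ is smooth because $A\to Q$ is onto. The dimension formula follows from \eqref{e:ext} and $T_{U/\fB}=\pi_*\cA$.

The equation $\delta c=0$ says that $c$ is a global section $\sigma$ of $\cV$, and the rest of $\beta=0$ says that $x=\iota\sigma$. So $Z(\beta)$ parametrizes a point of $\fB$ and a section $\sigma$ with $\iota\sigma\in U$. This is $LG(\cT)$, and it lies in $\square$. By Proposition~\ref{p:res}(2), $\alpha$ cuts out $LG(\cZ)$ in it.
\end{proof}

\subsection{GLSM invariants}
\begin{definition}\label{d:inv}
With $m_i$ the order of $g_i$, the \newterm{GLSM invariants} are
\[
\Lambda_{g,r,d}(\xi)=m_1\cdots m_r\int_U\td(\pi_*\cA-\RR\pi_*\cV)\cdot\Phi_*(\xi),\qquad\xi\in\textstyle\bigotimes_i\cH_i .
\]
\end{definition}

For a cover lying over a smooth compactification of $U$, this is the formula of \cite[\S5.5]{CFGKS}. In the residue chart the Todd class equals $\td(E-A)$.

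\subsection{Independence of choices}
\begin{theorem}\label{t:ind}
The maps $\Lambda_{g,r,d}$ do not depend on the polar pair or on the ambient datum.
\end{theorem}

\begin{proof}
Given polar pairs $(D_1,D_1')$ and $(D_2,D_2')$, let $(D_3,D_3')$ be their sum. Truncation of jets and inclusion of meromorphic sections give maps between the resolutions \eqref{e:cech} for
\[
(D_i,D_i')\longleftarrow(D_i,D_3')\longrightarrow(D_3,D_3'),\qquad i=1,2 .
\]
These preserve $F$ and the map to $Q$. By \eqref{e:ext} they induce quasi-isomorphisms of residue charts, and Corollary~\ref{c:chart} applies.

Now take two ambient data $(\cA,\iota,U)$ and $(\cA',\iota',U')$. Shrinking around the image of $LG(\cX)$ has no effect, so we may assume they are defined over the same open part of $\fB$. The vector bundle $p\colon U''=\tot_U\pi_*\cA'\to U$ is an ambient datum for $\cA\oplus\cA'$. Give it a polar pair pulled back from $U$.

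Its residue chart is also a chart over $U$, with linear part $[A\oplus\pi_*\cA'\to E'']$. Forgetting $\cA'$ maps this onto $[A\to E]$ with the acyclic kernel $[\pi_*\cA'\xrightarrow{-1}\pi_*\cA']$. So $\Phi\cong\RR p_*\Phi''$ by Corollary~\ref{c:chart}. Since $T_{U''}-T_U=\pi_*\cA'$, Lemma~\ref{l:RR} shows that $U$ and $U''$ give the same invariants. Finally, $U''$ can be shrunk to $U\times_\fB U'$, which is symmetric in the two data.
\end{proof}

\section{Comparisons with other constructions}\label{s:comp}

\subsection{Comparison with Gromov--Witten theory and cosection localization}
In a \newterm{geometric phase}, $V_2$ has weight one and $w$ is linear on $V_2$. We assume that $\cX$ is a variety. Then $\cT=\tot\cE$ for a bundle $\cE$ on $\cX$, and $w$ comes from a regular section $f$ of $\cE^\vee$ with smooth zero locus $\cZ$.

Let $\phi\colon\D(\cZ)\to\D([\cT/\CR],w)$ be the functor that tensors with $\det\cE^\vee[-\rk\cE]$, pulls back to $\cT|_\cZ$, and pushes forward to $\cT$. It is an equivalence \cite{Isik,Ship}. As in \cite{CFGKS}, identify $H^*(\cZ)$ with the state space by
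\[
\varphi(\gamma)=\phi_*I^{-1}(\gamma\cdot\td\cE).
\]

Put $\cV'=\cV_1\oplus\cV_2(-\sG)$, and let $LG(\cT)'\subseteq LG(\cT)$ consist of the sections of $\cV'$. It has the obstruction theory $\RR\pi_*\cV'$ over $\fB$ and the cosection $dw(\sigma)\colon\RR^1\pi_*\cV'\to\RR^1\pi_*\omega=\cO$. The localized Gysin map of \cite{KL}, applied to the relative intrinsic normal cone $\mathfrak c$, gives the class $[LG(\cZ)]^\vir$ of \cite{CL,FJR}.

\begin{theorem}\label{t:GW}
For $\gamma_i\in H^*(\cZ)$,
\[
\Lambda_{g,r,d}(\varphi\gamma_1,\dots,\varphi\gamma_r)=\st_*\Big(\prod_i\ev_i^*\gamma_i\cap[LG(\cZ)]^\vir\Big).
\]
\end{theorem}

We use two general facts about the bivariant localized Chern character $\ch^N_Z$ of $2$-periodic complexes \cite{PV01}. Let $N$ be a smooth Deligne--Mumford stack and $L=\{\alpha,\beta\}$ a Koszul factorization of $0$, built on a bundle $E$. Put $Z=Z(\alpha,\beta)$. First, by \cite[Proposition 5.10]{CLL} (see also \cite[\S2]{KO}), the localized Gysin map satisfies
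\begin{equation}\label{e:CLL}
0^!_{E,\alpha}[C_{Z(\beta)/N}]=\td(E)\ch^N_Z(L)\cap[N].
\end{equation}
Second, write $[L]\in G_0(Z)$ for the even minus the odd cohomology of $L$. If $N$ is a quasi-projective scheme and $\tau$ is the Riemann--Roch transformation \cite[Chapter 18]{Ful}, then
\begin{equation}\label{e:chiodo}
\tau[L]=\td(T_N)\ch^N_Z(L)\cap[N].
\end{equation}
Indeed, $\ch^N_Z(L)$ depends only on $[L]$ \cite[Remark 5.3.2, Lemma 5.3.4]{Chi}, and on bounded complexes it is the usual localized Chern character \cite[Proposition 2.2]{PV01}.

\begin{proof}
\emph{The virtual class.} Let $A'=\ker(A\to\pi_*(\cV_2|_\sG))$, so that $[A'\to B]\cong\RR\pi_*\cV'$. The substack $\square'=\ev^{-1}(\cX^r)$ is open in $\tot A'$. On it $W=0$ and $Z(\beta)=LG(\cT)'$.

Since $U\to\fB$ is smooth, the normal cone of $Z(\delta)$ in $\square'$ restricts on $Z(\beta)$ to the preimage of $\mathfrak c$ in $B$. By functoriality of normal cones, $C_{Z(\beta)/\square'}$ is then a closed substack of the preimage of $\mathfrak c$ in $E$, and its map to $\mathfrak c$ is the quotient by $T_{\square'/\fB}$. Both are bundles of affine spaces of rank $\rk A'+\rk\pi_*\cA$ over $\mathfrak c$, so they coincide.

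By Proposition~\ref{p:res}(2), $\alpha$ induces the cosection $dw(\sigma)$ up to a sign, and a sign does not affect the Gysin map. So \eqref{e:CLL} gives
\begin{equation}\label{e:vir}
[LG(\cZ)]^\vir=\td(E)\ch^{\square'}_{LG(\cZ)}(K|_{\square'})\cap[\square'].
\end{equation}

\emph{The kernel.} Take a finite flat cover $q\colon Y^\circ\to U$ and pull everything back to $Y^\circ$. Let $Z$ be the preimage of $LG(\cZ)$. Put $\square''=\ev^{-1}((\cT|_\cZ)^r)$ and
\[
K''=K|_{\square''}\otimes\bigotimes_i\ev_i^*\det\cE^\vee[-\rk\cE].
\]
By flat base change along $\ev$ and the projection formula, $j_*q^*\Phi\circ\phi^{\otimes r}$ is a Fourier--Mukai functor from $\cZ^r$ to $Y$. Its kernel $\cK$ is the weight zero part of the direct image of $K''$. As $\mathbf d=1$, the class of $\cK$ is the direct image of $[K'']\in G_0(Z)$.

Consider the factorization $S=\{f,\mathrm{taut}\}$ of $w$ on $\cT$. With the differential given by $\mathrm{taut}$ alone, $\bigwedge\cE^\vee$ resolves $\cO_\cX$. With $f\wedge$ alone, it resolves $\det\cE^\vee[-\rk\cE]$ on $\cT|_\cZ$. By Lemma~\ref{l:fold}, $K\otimes\ev^*S^{\boxtimes r}$ has the same cohomology as both $K|_{\square'}$ and $K''$. Hence $[K'']=[K|_{\square'}]$. By \eqref{e:chiodo} and \eqref{e:vir}, $\tau[\cK]$ is the direct image of
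\[
\td(T_Y+A'-E)\cap q^*[LG(\cZ)]^\vir .
\]

\emph{The Todd classes.} Put $\gamma=\gamma_1\times\dots\times\gamma_r$, and note that $A-A'=\sum_i\ev_i^*\cE$ on $Z$. Since $\tau[\cK]=\td(T_{\cZ^r}+T_Y)\ch\cK\cap[\cZ^r\times Y]$, formula \eqref{e:ram} shows that the left side of the theorem is
\[
\frac1{\deg q}\,\st_*\Big(\ev^*\gamma\cdot\td(A-A')\,\td(E-A)\,\td(A'-E)\cap q^*[LG(\cZ)]^\vir\Big).
\]
The three Todd classes come from $\varphi$, from Definition~\ref{d:inv}, and from $\tau[\cK]$. Their product is $1$, and $q_*q^*=\deg q$.
\end{proof}

By the main comparison theorem of \cite{KO}, these are the Gromov--Witten invariants of $\cZ$ up to sign.

\subsection{Comparison with admissible resolutions}\label{ss:adm}
We recall the construction of \cite[\S4]{PV} in the form of \cite[\S3.2]{CFGKS}; see also \cite[\S3]{Pol}. Let $w_k$ be the part of $w$ of polynomial degree $k$, regarded as the linear map $\Sym^k\cV\to\wl$ with $v^k/k!\mapsto w_k(v)$. On the $k$th fiber power of $\cC_U$, with diagonal $\Delta$, it induces
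\[
[\cV^{\boxtimes k}\to\Delta_*(\wl/\omega)]\longrightarrow\Delta_*[\wl\to\wl/\omega]\simeq\Delta_*\omega .
\]
Pushing forward, taking symmetric invariants and applying the trace gives
\[
t_k\colon\Cone(\Sym^k\RR\pi_*\cV\to\cO^r)[-1]\to\cO[-1].
\]

An \newterm{admissible resolution} is a complex of vector bundles $R=[R^0\to R^1]$ with a surjection $R^0\to Q$ realizing $\RR\pi_*\cV\to Q$, and a finite sum of maps $\alpha_k\colon\Sym^{k-1}R^0\otimes R^1\to\cO$ such that $(\alpha_k,\mathrm{sum})$ is a cochain map representing $t_k$. Here $R$ is identified with $\RR\pi_*\cV$ by quasi-isomorphisms of complexes over $Q$; this is what identifies the two cones.

The \newterm{two-step procedure} of \cite[\S5.1]{CFGKS} also uses an ambient datum and a surjection $e\colon R^0\to\pi_*\cA$ representing $\RR\pi_*\iota$. Its output is the chart $\{e=x\}\subseteq\tot R^0$, with bundle $R^1$, section given by the differential of $R$, and cosection $\sum\alpha_k$.

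\begin{lemma}\label{l:adm}
The complex $[A\to B]$ with the cosection $\alpha$ of \S\ref{s:res} is admissible.
\end{lemma}

\begin{proof}
Let $\cR$ be the two-term resolution \eqref{e:cech} of $\cV$. Resolve $\wl$ in the same way by
\[
\cR_\omega=[\wl(mD)\oplus\wl/\omega\xrightarrow{\ \delta\ }\wl(mD)/\omega].
\]
For local sections $c=(a,u)$ and $b$ of $\cR$, the formulas
\[
\frac{c^k}{k!}\mapsto\big(w_k(a),w_k(u)\big),\qquad
\frac{c^{k-1}}{(k-1)!}\otimes b\mapsto\int_0^1dw_k\big(a+t(u-a)\big)\,b\,dt
\]
define a cochain map $\Sym^k\cR\to\cR_\omega$, by the fundamental theorem of calculus. It extends $w_k$ and commutes with the maps to $\wl/\omega$.

The terms of $\cR$ are flat over $U$ and $\pi$-acyclic. So $\cR^{\boxtimes k}$ is an acyclic resolution of $\cV^{\boxtimes k}$ with direct image $[A\to B]^{\otimes k}$, and $t_k$ can be computed from $\cR^{\boxtimes k}\to\Delta_*\cR_\omega$. On $\Cone(\pi_*\cR_\omega\to\cO^r)[-1]\cong\RR\pi_*\omega$ the trace is $(\Res,\mathrm{sum})$. The composite is $(\alpha_k,\mathrm{sum})$.
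\end{proof}

\begin{proposition}\label{p:unique}
Every chart given by the two-step procedure has the same functor $\Phi$ as the residue chart, up to natural quasi-isomorphism.
\end{proposition}

\begin{proof}
\emph{A common resolution.} Since $A\to Q$ is onto, the identification of $R$ with $[A\to B]$ is given by a roof $R\leftarrow R'\xrightarrow{\rho}[A\to B]$ of quasi-isomorphisms over $Q$. The maps $\iota\rho$ and $e$ from $R'$ to $[A(\cA)\to B(\cA)]$ agree in the derived category. After refining the roof, $\iota\rho-e$ is therefore the boundary of a homotopy $\kappa$. Resolving $R'$ by vector bundles and truncating, we may assume that it is a complex of vector bundles in degrees $0,1$ that surjects onto $R$.

The map $(\rho,\kappa)\colon R'^1\to E$ takes the differential of $y\in R'^0$ to $(\delta\rho y,\ \iota\rho y-ey)$. This is $\beta(\rho y)$ when $ey=x$. The induced map $[\ker e\to R'^1]\to[A\to E]$ is a quasi-isomorphism. Indeed, it is the map on the kernels of the surjections to $\pi_*\cA$ in the quasi-isomorphism $R'\to[A\oplus\pi_*\cA\to E]$.

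Thus $\{e=x\}\subseteq\tot R'^0$ maps quasi-isomorphically to either chart, once it is given the corresponding pulled-back cosection. Call these cosections $\alpha$ and $\alpha'$. By Corollary~\ref{c:chart}, it remains to compare them.

\emph{The cosections.} By Lemma~\ref{l:adm}, both represent the $t_k$. Since $\Hom(\cO^r,\cO[-1])=0$, each $\alpha_k-\alpha_k'$ vanishes in $\Hom(\Sym^kR',\cO[-1])$. So $\alpha-\alpha'$ is zero in the hypercohomology group $\mathbb H^{-1}(U,\Sym R'^\vee)$.

By \cite[Lemme 1.5]{Jou}, the coarse space of $U$ carries a torsor under a vector bundle whose total space is affine. Pull it back to $U$, and let $\Omega$ be the direct image of its relative de Rham complex. This is a bounded commutative dg algebra over $\cO_U$, locally homotopy equivalent to $\cO_U$. Its terms have no higher cohomology after tensoring with any quasi-coherent sheaf. Hence $\alpha-\alpha'=\partial\eta$ for a global section $\eta$ of $\Sym R'^\vee\otimes\Omega$ of degree $-2$, necessarily nilpotent.

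As in \cite[\S4.3]{PV} and \cite{FK}, we conjugate by an exponential:
\[
(\partial-\alpha)\circ\exp\eta=\exp\eta\circ(\partial-\alpha').
\]
So the two Koszul factorizations become isomorphic after tensoring with $\Omega$. By Lemma~\ref{l:fold}, tensoring with $\Omega$ does not change $\Phi$.
\end{proof}

Together with Theorem~\ref{t:ind}, this proves Theorem~\ref{t:main}(B).

\subsection{Comparison with the Polishchuk--Vaintrob construction}
Let $V_1=0$, and let $G$ be finite and diagonal. Then $\fB=LG(BG)$ is the smooth proper stack $\cS$ of $\Gamma$-spin curves, and we take $\cA=0$ and $U=\cS$.

Polishchuk and Vaintrob \cite[\S\S4--5]{PV} take the Koszul factorization of an admissible resolution on a finite cover $\cS^{\mathrm{rig}}$ of $\Mbar$, which parametrizes spin curves rigidified at the markings. They apply its transform to $\cF_1\boxtimes\dots\boxtimes\cF_r$ and retain the diagonal action of $G$. On Hochschild homology this gives a class in $H^*(\cS^{\mathrm{rig}})\otimes\CC[\widehat G]$.

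Their \newterm{reduced invariant} $\lambda^{PV}_{g,r}$ is obtained from this class by sending each character to $1$, multiplying by $\td(\RR\pi_*\cV)^{-1}$, pushing forward to $\Mbar$, and multiplying by $\sigma_g/\deg(\cS^{\mathrm{rig}}/\Mbar)$. Here $\sigma_g$ is a root of unity depending on the $g_i$.

\begin{theorem}\label{t:PV}
On the reduced state space of \cite{PV},
\[
\Lambda_{g,r,0}=\frac{m_1\cdots m_r\,\deg(\cS/\Mbar)}{\sigma_g}\,\lambda^{PV}_{g,r}.
\]
\end{theorem}

\begin{proof}
Let $\cS'\to\cS$ be the $G^r$-torsor trivializing the bundles $P_i$ of \S\ref{ss:LG}. It also covers $\cS^{\mathrm{rig}}$. Both invariants may be computed after pullback to $\cS'$, on dividing by the degree of the respective cover.

Sending each character to $1$ is the map on Hochschild homology induced by forgetting the $G$-action. Once that action is forgotten, the functor of \cite{PV} over $\cS'$ is the functor $\Phi$ of an admissible resolution. The proof of Proposition~\ref{p:unique} applies over $\cS'$ with $\cA=0$, and identifies it with ours. The Todd factors agree. The remaining constants are $m_1\cdots m_r/\deg(\cS'/\cS)$ for $\Lambda_{g,r,0}$ and $\sigma_g/\deg(\cS'/\Mbar)$ for $\lambda^{PV}_{g,r}$.
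\end{proof}

\subsection{Comparison with other affine phases}\label{ss:affine}
Let $G$ be abelian with $\cX\cong BG'$. Then $V_1^{ss}$ is the orbit of a point $v$ whose stabilizer $G'$ is finite and acts trivially on $V_1$. Hence $(\cT,w)=([V_2/G'],w')$, where $w'=w(v,\cdot)$.

\begin{theorem}\label{t:affine}
The models $(V,G,w)$ and $(V_2,G',w')$ have the same invariants $\Lambda_{g,r,0}$.
\end{theorem}

\begin{proof}
The stack $LG(\cX)$ is the stack $\cS$ of the second model, which is smooth of dimension $3g-3+r$. Let $i\colon\cS\hookrightarrow U$ be as in Proposition~\ref{p:ambient}. The splitting of $\cV$ gives $A=A_1\oplus A_2$, $E=E_1\oplus B_2$ and $\beta=(\beta_1,\beta_2)$, and $\beta_1$ cuts out $\cS$ in $\tot A_1$. Along $\cS$ the bundle $\cV_1$ is trivial of rank $\dim G$, so
\[
\dim\tot A_1-\rk E_1=\big(3g-3+r+(g-1)\dim G\big)+(1-g)\dim G=\dim\cS .
\]
Thus $\beta_1$ is a regular section, and $T_\cS-T_U=A_1-E_1$.

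Its zero locus in $\square$ is $\tot_\cS A_2$. There the residue potential of $w'$ is $F(\sigma_1,\cdot)$, where $\sigma_1$ is the universal section of $\cV_1$. So $B_2$, $\beta_2$ and $\alpha|_{B_2}$ restrict to the residue chart of the second model. Restriction of Koszul complexes is a quasi-isomorphism because $\beta_1$ is regular, and Lemma~\ref{l:fold} gives $\Phi\cong i_*\Phi'$. Lemma~\ref{l:RR} finishes the proof, since $\td(E-A)\td(A_1-E_1)=\td(B_2-A_2)$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{thebibliography}{CFGKS}

\bibitem[AJ03]{AJ} D.~Abramovich and T.~Jarvis, \emph{Moduli of twisted spin curves}, Proc. Amer. Math. Soc. \textbf{131} (2003), 685--699.

\bibitem[AV02]{AV} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[CFGKS]{CFGKS} I.~Ciocan-Fontanine, D.~Favero, J.~Gu\'er\'e, B.~Kim, and M.~Shoemaker, \emph{Fundamental factorization of a GLSM, Part I: Construction}, arXiv:1802.05247.

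\bibitem[Chi06]{Chi} A.~Chiodo, \emph{The Witten top Chern class via K-theory}, J. Algebraic Geom. \textbf{15} (2006), 681--707.

\bibitem[CK16]{CK} I.~Ciocan-Fontanine and B.~Kim, \emph{Quasimap wall-crossings and mirror symmetry}, arXiv:1611.05023.

\bibitem[CL12]{CL} H.-L.~Chang and J.~Li, \emph{Gromov--Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012), 4163--4217.

\bibitem[CLL15]{CLL} H.-L.~Chang, J.~Li, and W.-P.~Li, \emph{Witten's top Chern class via cosection localization}, Invent. Math. \textbf{200} (2015), 1015--1063.

\bibitem[Dyc11]{Dyc} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[FJR18]{FJR} H.~Fan, T.~Jarvis, and Y.~Ruan, \emph{A mathematical theory of the gauged linear sigma model}, Geom. Topol. \textbf{22} (2018), 235--303.

\bibitem[FK20]{FK} D.~Favero and B.~Kim, \emph{General GLSM invariants and their cohomological field theories}, arXiv:2006.12182.

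\bibitem[FP97]{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Isi13]{Isik} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013), 2787--2808.

\bibitem[Jou73]{Jou} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en K-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341}, Springer, 1973, 293--316.

\bibitem[KL13]{KL} Y.-H.~Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050.

\bibitem[KL18]{KL2} Y.-H.~Kiem and J.~Li, \emph{Quantum singularity theory via cosection localization}, arXiv:1806.00116.

\bibitem[KO18]{KO} B.~Kim and J.~Oh, \emph{Localized Chern characters for 2-periodic complexes}, arXiv:1804.03774.

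\bibitem[KP25]{KP} Y.-H.~Kiem and H.~Park, \emph{Cosection localization via shifted symplectic geometry}, arXiv:2504.19542.

\bibitem[Kre09]{Kre} A.~Kresch, \emph{On the geometry of Deligne--Mumford stacks}, Proc. Sympos. Pure Math. \textbf{80}, Part 1 (2009), 259--271.

\bibitem[KV04]{KV} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192.

\bibitem[MFK94]{MFK} D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Mum71]{Mum} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem[Pol17]{Pol} A.~Polishchuk, \emph{Fundamental matrix factorization in the FJRW-theory revisited}, arXiv:1712.09414.

\bibitem[PV01]{PV01} A.~Polishchuk and A.~Vaintrob, \emph{Algebraic construction of Witten's top Chern class}, Contemp. Math. \textbf{276} (2001), 229--249.

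\bibitem[PV16]{PV} A.~Polishchuk and A.~Vaintrob, \emph{Matrix factorizations and cohomological field theories}, J. Reine Angew. Math. \textbf{714} (2016), 1--122.

\bibitem[Ram10]{Ram} A.~C.~Ramadoss, \emph{The Mukai pairing and integral transforms in Hochschild homology}, Mosc. Math. J. \textbf{10} (2010), 629--645.

\bibitem[Shi12]{Ship} I.~Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. \textbf{148} (2012), 1365--1389.

\end{thebibliography}

\end{document}
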